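\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fol}{\mathcal F}
\newcommand{\leaf}{\mathcal L}
\newcommand{\Ver}{\mathcal V}
\newcommand{\Hor}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theor}{Theorem}
\newtheorem*{coro}{Corollary}
\numberwithin{equation}{section}

\title[Foliations on spheres with leaves of dimension at most six]{Singular Riemannian Foliations on Spheres with Leaves of Dimension at Most Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

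\begin{abstract}
The leaves of a Singular Riemannian Foliation are locally equidistant, like the orbits of an isometric action. We prove that on a round sphere the two notions coincide as long as the leaves have dimension at most 6. This was known up to dimension 3. The octonionic Hopf fibration shows that the bound 6 is optimal.
\end{abstract}

\maketitle

A \emph{Singular Riemannian Foliation} (SRF) of a Riemannian manifold is a partition $\fol$ into connected, complete, immersed submanifolds, the \emph{leaves}, with two properties. A geodesic orthogonal to one leaf is orthogonal to every leaf that it meets, and every vector tangent to a leaf extends to a smooth vector field tangent to all leaves. The largest dimension of a leaf is denoted by $\dim\fol$. The notion is due to Molino \cite{Mo}. Its model is the partition into the orbits of a connected Lie group of isometries, and a foliation of this kind is called \emph{homogeneous}.

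Radeschi \cite{R1} proved that a SRF of a round sphere is homogeneous if $\dim\fol\le3$. We determine the exact range in which this conclusion holds.

\begin{theor}[Main Theorem]
Every Singular Riemannian Foliation $(S^n,\fol)$ of a round sphere with $\dim\fol\le 6$ is homogeneous.
\end{theor}

There is no condition on $n$, and the leaves need not be closed. The bound is optimal, because the Hopf fibration $S^7\to S^{15}\to S^8$ is not homogeneous \cite{Lu}. Its joins with one-leaf foliations give inhomogeneous examples of every larger dimension.

Near a point $p$, an arbitrary SRF is modelled on its infinitesimal foliation, which is a SRF of the unit sphere normal to the leaf $\leaf_p$. The Main Theorem therefore has the following consequence.

\begin{coro}
Let $\fol$ be a SRF of any Riemannian manifold. If $\dim\fol-\dim\leaf_p\le6$, then the infinitesimal foliation at $p$ is homogeneous.
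\end{coro}

Foliations of spheres without singular leaves are completely understood. Gromoll and Grove \cite{GG} proved homogeneity up to dimension 3, and Lytchak and Wilking \cite{LW} showed that the octonionic Hopf fibration is the only other nontrivial example. In the singular case, closed leaves are algebraic \cite{LR}, and Clifford algebras provide many inhomogeneous examples \cite{R2,GR}, but there is no classification.

The singular foliations that are best understood are the polar ones, whose regular leaves are isoparametric. For them the Main Theorem follows from results of Cartan, Takagi \cite{Ta}, Dorfmeister and Neher \cite{DN} and Thorbergsson \cite{Th}, which we use. Our work concerns the non-polar case.

We start from a fact contained in \cite{GG,R1}: for each single basic normal field $x$, the pair $(S_x,A_x)$ formed by the shape operator and the O'Neill tensor is constant along a regular leaf, up to isometry. The main point is to find one isometry that works for all $x$. If there is none, we obtain a nontrivial isospectral deformation of a pencil of symmetric matrices of size $\dim\fol-1$. The spectral curve must then have two complex conjugate singular points that are not simple. In degree at most 5 this forces a triple line, and a triple line would produce too many vector fields on $S^4$, $S^5$ or $S^6$. The relation between simple singularities and finiteness of symmetric determinantal representations goes back to Greuel and Kn\"orrer \cite{GK} and Piontkowski \cite{Pi}. We do not decide whether, apart from trivial factors, the Hopf fibration is the only inhomogeneous example of dimension 7.

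Section \ref{prel} fixes notation and gives a criterion for homogeneity. Section \ref{strata} splits off polar factors and studies the singular set. Section \ref{pencils} proves the rigidity of isospectral pencils. In Section \ref{cases} the proof of the Main Theorem is reduced to two cases, which are treated in Sections \ref{caseI} and \ref{caseII}.

\section{Preliminaries}\label{prel}

General references for this section are \cite{Mo,GW}.

\subsection{Notation}
We extend $\fol$ by homotheties to a SRF of $V=\RR^{n+1}$ and work with this extension. Put $k=\dim\fol$. The union $\Sigma_r$ of the $r$-dimensional leaves is an embedded submanifold, and $\Sigma_{\le r}=\bigcup_{s\le r}\Sigma_s$ is closed. The regular part $V_{reg}=\Sigma_k$ is open, dense and connected, and the other points are called \emph{singular}. On $V_{reg}$ the foliation is locally given by a Riemannian submersion onto a \emph{local quotient}. Functions and horizontal fields that come from local quotients are called \emph{basic}.

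At a regular point $p$ we write $V=\Ver_p\oplus\Hor_p$, where $\Ver_p=T_p\leaf_p$. The position field is basic. In particular $p\in\Hor_p$, so the elements of $\Hor_p$ are also the points of $V$ that lie on horizontal lines through $p$. The word \emph{generic} means outside a proper algebraic subset.

\subsection{Tensors}
Let $D$ be the flat connection of $V$, and let $\nabla$ denote the connections that it induces on $\Ver$ and $\Hor$. For a basic field $X$ with value $x$ and a vertical vector $u$, put
\[
M_xu=D_uX=S_xu+A_x^*u,\qquad S_xu\in\Ver,\quad A_x^*u\in\Hor .
\]
Then $S_x$ is symmetric, and the adjoint $A_x:\Hor\to\Ver$ of $A_x^*$ satisfies $A_xy=-A_yx$. These are the usual shape operator and O'Neill tensor with their signs reversed, so that at $p$ we have $S_p=\Id$ and $A_p=0$. For horizontal $y$ we have $D_yX=\nabla_yX+A_xy$. We write $\im A$ for the span of all $A_xy$.

The flatness of $D$ gives O'Neill's equations. For horizontal $x,y,z$ and vertical $u,v$,
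\begin{align}
(\nabla_yS)_xu&=(\nabla_uA)_xy+A_xA_y^*u-S_xS_yu,\label{E1}\\
(\nabla_yA)_xz&=S_xA_zy+S_zA_yx-S_yA_xz,\label{E2}\\
(\nabla_uS)_xv&=(\nabla_vS)_xu.\label{E3}
\end{align}
The curvature of $\nabla$ is a quadratic expression in $S$ and $A$. The curvature of a local quotient is quadratic in $A$, and satisfies $\scal{R(x,y)y,x}=3|A_xy|^2$.

\subsection{Basic vector fields along a leaf}
Let $L$ be the universal cover of the regular leaf through $p$. Each $x\in\Hor_p$ extends uniquely to a basic field $q\mapsto x(q)$ along $L$. Let $H\cong\Hor_p$ be the Euclidean space of these fields. Thus $p\in H$ is the position field, and for $x,y\in H$ we regard $S_x$ and $A_xy$ as fields on $L$.

By the equifocality theorem of Alexandrino and T\"oben \cite[Theorem 1.5]{AT}, the map $x:L\to V$ is a submersion into a leaf. Its differential is $M_x$, so
\begin{equation}\label{equif}
\im M_x(q)=T_{x(q)}\leaf_{x(q)},\quad\text{and $M_x$ has constant rank on $L$.}
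\end{equation}
In particular $x$ is singular if and only if $\ker M_x\ne0$. We will constantly use the orthogonal, $S_x$-invariant splitting
\[
TL=C_x\oplus U_x,\qquad C_x=\sum_{j\ge0}S_x^j(\im A_x),\qquad U_x=\bigoplus_{\mu\in\RR}\ker M_{x-\mu p}.
\]

The next lemma is a reformulation of the constancy properties in \cite{GG,R1}.

\begin{lem}\label{iso}
For $x\in H$ and $q\in L$ there is an isometry $h:T_pL\to T_qL$ with $hS_x=S_xh$ and $hA_x=A_x$.
\end{lem}

\begin{proof}
Let $\pi$ be the projection to a local quotient. For $y\in H$ close to $p$, the point $\pi(y(q))$ is locally independent of $q$, and hence so is the metric pulled back by $y\mapsto\pi(y(q))$. By \eqref{equif} this metric is $\Id-A_y^*(S_y^2+A_yA_y^*)^{-1}A_y$, whose inverse is $\Id+A_y^*S_y^{-2}A_y$. Take $y=p+tx$, and let $\Pi_\mu$ be the spectral projections of $S_x$. Then $\sum_\mu(1+t\mu)^{-2}A_x^*\Pi_\mu A_x$ is independent of $q$, and therefore so is each $A_x^*\Pi_\mu A_x$. This defines $h$ on $\im(\Pi_\mu A_x)$. The orthogonal complement of this space in the $\mu$-eigenspace is $\ker M_{x-\mu p}$, which has constant dimension.
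\end{proof}

\begin{lem}\label{analytic}
The foliation is real analytic on $V_{reg}$. Moreover $\Ver$, $S$, $A$ and the covariant derivatives of $S$ and $A$ restrict to rational functions on $\Hor_p\cap V_{reg}$, for each regular $p$.
\end{lem}

\begin{proof}
The mean curvature of the leaves is basic by Lemma \ref{iso}. So the Laplacian of $V$ induces an elliptic operator without constant term on each local quotient. There are local coordinates annihilated by this operator. Their pull-backs are harmonic, hence analytic.

The map $\Phi:L\times H\to V$, $\Phi(q,y)=y(q)$, is a local diffeomorphism where $S_y$ is invertible. Both $d\Phi$ and $M_y$ are polynomial in $y$. By \eqref{equif}, the projection onto $\Ver$ and all its derivatives at $y(q)$ are rational in $y$.
\end{proof}

\subsection{Criteria for homogeneity}

\begin{lem}\label{global}
Let $\g\subset\so(V)$ be a subalgebra with $\g q=\Ver_q$ on a nonempty open subset of $V_{reg}$. Then the leaves are the orbits of the connected group $G$ with Lie algebra $\g$.
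\end{lem}

\begin{proof}
By analyticity $\g q\subset\Ver_q$ on all of $V_{reg}$. So $G$ preserves the regular leaves, and its closure $\overline G$ preserves the singular set and its complement. Fix $p$ in the given open set. Then $\g q'=\Ver_{q'}$ near each point of $\overline Gp$, by dimension. Given $y\in V$, let $q\in\overline Gp$ be closest to $y$. Then $y\in\Hor_q$, and the basic extension of $y$ is locally $gq\mapsto gy$. By \eqref{equif}, $T_y\leaf_y=\g y$. Hence the orbits are open in the leaves, which are connected.
\end{proof}

Call an isometry $h:T_pL\to T_qL$ \emph{adapted} if it satisfies the conclusion of Lemma \ref{iso} for all $x\in H$ at once. Call $L$ \emph{rigid} if adapted isometries exist for all $q$. In that case they form a principal bundle $\mathcal Q\to L$, whose structure group has Lie algebra
\[
\mathfrak h=\{\theta\in\so(T_pL): [\theta,S_y]=0\text{ for all }y\in H,\ \theta(\im A)=0\}.
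\]
Choose a local section through $h\in\mathcal Q$, and let $\theta^h_u\in\so(T_pL)$ be the value of its connection form on $hu$. It is well defined modulo $\mathfrak h$, and
\[
h^{-1}\nabla_{hu}(S_y)\,h=[\theta_u^h,S_y],\qquad h^{-1}\nabla_{hu}(A_xy)=\theta^h_uA_xy .
\]
We call $\Gamma=\theta^h-\theta^{\Id}$ the \emph{difference tensor} of $h$, and write $\Gamma(u,v,w)=\scal{\Gamma_uv,w}$. The derivatives $\nabla_u(S_y)$ and $\nabla_u(A_xy)$ differ from $(\nabla_uS)_y$ and $(\nabla_uA)_xy$ by algebraic expressions in $S$ and $A$, and $h$ preserves these expressions. So \eqref{E3} and the skew-symmetric part of \eqref{E1} give
\begin{gather}
\sigma_y(u,v,w):=\scal{[\Gamma_u,S_y]v,w}\ \text{ is totally symmetric for all }y\in H,\label{Cod}\\
\Gamma(u,a,v)=\Gamma(v,a,u)\ \text{ for all }a\in\im A.\label{Ric}
\end{gather}

The following criterion is a version of the homogeneity theorem of \cite{GG} that allows isotropy.

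\begin{lem}\label{crit}
Suppose that $L$ is rigid, and that the difference tensors of all $h$ near the identity take values in $\mathfrak h$. Then $\fol$ is homogeneous.
\end{lem}

\begin{proof}
Extend $h:T_pL\to T_qL$ to $g\in O(V)$ by $g(y(p))=y(q)$. This immerses $\mathcal Q$ in $O(V)$. On a tangent vector lying over $hu$, the form $g^{-1}dg$ is a skew map that equals $y\mapsto M_yu$ on $\Hor_p$, and whose diagonal block on $\Ver_p$ lies in $\theta^h_u+\mathfrak h$. Near the identity, the image $\g$ of this form is therefore constant. By the Maurer--Cartan equation $\g$ is a subalgebra, and $\mathcal Q$ is locally the corresponding group. For $y\in H$ we get $\g\,y(q)=g\,\g\,y(p)=\im M_y(q)$. The points $y(q)$ fill a neighborhood of $p$, so \eqref{equif} and Lemma \ref{global} apply.
\end{proof}

\section{The geometry of the strata}\label{strata}

From now on $k\le6$. We prove the Main Theorem by induction on $\dim V$.

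\subsection{Polar factors}

\begin{prop}\label{polar}
If $A\equiv0$, then $\fol$ is homogeneous.
\end{prop}

\begin{proof}
Basic fields are parallel in the normal bundle of a regular leaf. By Lemma \ref{iso} this leaf is isoparametric, and the nearby leaves are its parallel submanifolds. It is compact and is a product of irreducible isoparametric submanifolds \cite[Chapter 6]{PT}. A factor of Euclidean codimension 1 is a round sphere, and a factor of codimension at least 3 is homogeneous \cite{Th}. Any other factor is a hypersurface of a sphere with $g\in\{3,4,6\}$ principal curvatures, whose multiplicities satisfy $g(m_1+m_2)/2\le6$ (M\"unzner, see \cite{CR}). Such a hypersurface is homogeneous if $g=3$ (Cartan, see \cite{CR}), if $g=4$ and one multiplicity is 1 \cite{Ta}, and if $g=6$ and $m_1=m_2=1$ \cite{DN}. There are no other possibilities. Finally, a homogeneous isoparametric submanifold is a principal orbit of a polar representation, and its parallel submanifolds are orbits too \cite{PT}. Now apply Lemma \ref{global}.
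\end{proof}

\begin{prop}\label{split}
If some local quotient has a nonzero parallel vector field, then $\fol$ is homogeneous.
\end{prop}

\begin{proof}
Choose a connected open set $O$ whose local quotient has as many parallel fields as possible. Let $X_1,\dots,X_r$ be the basic lifts of an orthonormal basis of these fields, and let $X$ be one of them. The curvature formula gives $A_X=0$, so $\nabla X=0$ in all directions. Equations \eqref{E2} and \eqref{E1} become
\[
S_X(\im A)=0,\qquad \nabla_y(S_X)=-S_XS_y .
\]
As $\nabla_y(S_X)$ is symmetric, $S_X$ commutes with every $S_y$.

Shrink $O$ so that the joint eigenspaces of the $S_{X_i}$, and their common kernel, have constant dimension. Let $E$ be a joint eigenspace on which some $S_X$ has an eigenvalue $\mu\ne0$. The function $\mu$ is basic. The two equations show that $E\perp\im A$, and that $S_y|_E=\scal{\eta,y}\Id$ with $\eta=-\nabla\mu/\mu$. Now \eqref{E1} with $x=y$ gives $\scal{\nabla_y\eta,y}=-\scal{\eta,y}^2$. This says that $1/\mu$ has zero Hessian on the local quotient. Its gradient $\eta/\mu$ is thus parallel, so $\eta\in\spn(X_i)$.

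Consider $\phi(q)=\frac12\sum\scal{q,X_i}^2$. Its gradient is the basic field $q_1=\sum\scal{q,X_i}X_i$, and
\[
D_yq_1=\sum\scal{y,X_i}X_i,\qquad D_uq_1=S_{q_1}u .
\]
On each $E$ as above, $S_{q_1}$ is the scalar $\scal{\eta,q_1}=\scal{\eta,q}=1$. On the common kernel of the $S_{X_i}$ it is zero. So $D^2\phi$ is an orthogonal projection at each point. Then $\Delta\phi$ and $|D^2\phi|^2$ are constant, and $|D^3\phi|^2=\frac12\Delta|D^2\phi|^2=0$. Hence $q_1=D_qq_1$ is the projection of $q$ to a fixed subspace $V_1\neq0$. Put $V_2=V_1^\perp$ and $q_2=q-q_1$.

By analyticity and density, $|q_1|$ and $|q_2|$ are constant on all leaves. So $V_1$ and $V_2$ are unions of leaves and inherit SRFs. For $q\in O$ the projection to $V_1$ preserves $\Ver_q$, and \eqref{equif} gives $\Ver_q=T_{q_1}\leaf_{q_1}\oplus T_{q_2}\leaf_{q_2}$. The normal space of $\leaf_{q_1}$ in $V_1$ is spanned by the $X_i$, and $D_{X_i}X_j=0$. So the O'Neill tensor of $\fol|_{V_1}$ vanishes on an open set, hence identically. Thus $\fol|_{V_1}$ is homogeneous by Proposition \ref{polar}, and $\fol|_{V_2}$ is homogeneous by induction. Apply Lemma \ref{global} to the sum of the two Lie algebras.
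\end{proof}

We may therefore assume for the rest of the paper that
\begin{equation}
\text{no local quotient has a nonzero parallel vector field.}\tag{$\dagger$}
\end{equation}
In particular $A\not\equiv0$ and $\dim H\ge3$.

\subsection{Singular hyperplanes}
A \emph{singular hyperplane} at $p$ is a linear hyperplane of $\Hor_p$ that consists of singular points.

\begin{prop}\label{nohyp}
The regular points without singular hyperplanes form an open dense set.
\end{prop}

\begin{proof}
Let $Z_m$ be the set of regular $p$ for which $\Hor_p$ has a linear hyperplane contained in $\Sigma_{\le k-m}$. It is closed in $V_{reg}$. Suppose that $Z_1$ has interior points. Let $m$ be maximal such that $Z_m$ has interior points, and take an open set $O\subset Z_m\setminus Z_{m+1}$.

A singular hyperplane has the form $\eta^\perp$ with $\scal{\eta,p}=1$, and then $\scal{\eta,x}$ is an eigenvalue of $S_x$ for each $x$. Letting $x$ run through a local frame, we see that $\eta$ is the value of one of finitely many continuous fields. After shrinking $O$ we thus have a continuous family of hyperplanes $W_p\subset\Hor_p\cap\Sigma_{\le k-m}$. Any continuous family of singular hyperplanes is locally spanned by basic fields along each leaf, since $H$ has only finitely many singular hyperplanes. It also satisfies
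\begin{equation}\label{stay}
y\in W_p\ \Longrightarrow\ y\in W_{p'}\ \text{ for all $p'\in\spn(p,y)$ near $p$},
\end{equation}
since $\spn(p,y)$ contains only finitely many singular lines.

Fix $p\in O$ and $0\neq y_0\in W_p\cap\Sigma_{k-m}$. Let $q\in L$ be near $p$, and let $y\in W_q$ be near $y_0$. For a regular point $p'$ on the line through $q$ and $y$, consider the following condition: $\Hor_{p'}\otimes\CC$ has a hyperplane that contains $y$ and on which $M$ has rank at most $k-m$. By Lemma \ref{analytic} this condition is Zariski closed in $p'$. It holds near $q$ by \eqref{stay}, so it holds for all $p'$. The hyperplane is real, because shape operators have real eigenvalues. We use this for $p'=y+tq$ with small $t>0$. Since $\Phi$ is a local diffeomorphism at $(p,y_0+tp)$, such points fill an open set $O'$, as close to $y_0$ as we like. Each $p'\in O'$ has a hyperplane $W'\subset\Hor_{p'}\cap\Sigma_{\le k-m}$ through a point $y$ close to $y_0$.

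Near $y_0$ the set $\Sigma_{\le k-m}$ is the submanifold $\Sigma=\Sigma_{k-m}$, so $W'\subset T_y\Sigma$. Let $d$ be the distance from $\Sigma$, and write $p'=z+d\nu$, with $z\in\Sigma$ and $\nu=\nabla d$. The vector $\nu$ is normal to $\Sigma$ at $z$. It is therefore horizontal at $p'$ and almost orthogonal to $W'$. So the line $p'+\RR\nu$ meets $W'$ close to $p'$. The intersection point lies on $\Sigma$, hence equals $z$. Consequently $W'\subset T_z\Sigma$, which gives $W'=\nu^\perp\cap\Hor_{p'}$ and $\scal{\nu,p'}=d$.

Apply \eqref{stay} to this family on $O'$. For $x\in\Hor_{p'}$ put $\lambda=\scal{\nu,x}/d$, so that $x-\lambda p'\in W'$. Then $d(t)=d(p'+tx)$ satisfies $d'=\lambda(d-td')$, and so it is affine in $t$. Thus $\nu$ is parallel on the local quotient, contrary to $(\dagger)$.
\end{proof}

\subsection{Round spheres in the leaves}
Call a distribution $E$ of rank at least 2 on $L$ \emph{umbilic} if there is a field $\zeta$ such that $D_uv\equiv\scal{u,v}\zeta$ modulo $E$, for all sections $u,v$ of $E$. Such a distribution is integrable. Its leaves are complete, bounded and totally umbilic in $V$, so they are round spheres. The next lemma is the familiar computation for curvature surfaces (compare \cite{CR}).

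\begin{lem}\label{umb}
Let $y\in H$, and suppose that $E=\ker S_y$ has rank at least $2$. Suppose that there is a normal field $\eta$ with $\scal{S_\xi u,v}=\scal{\eta,\xi}\scal{u,v}$ for all $u,v\in E$ and $\xi\in H$. Then $A_y^*E\perp\eta$. If moreover $S_{A_y^*u}v=0$ for all $u,v\in E$, then $E$ is umbilic.
\end{lem}

\begin{proof}
Use $(\nabla_uS)_y=\nabla_u(S_y)-S_{A_y^*u}$ in the equation $\scal{(\nabla_uS)_yw,v}=\scal{(\nabla_wS)_yu,v}$, with $u,v\in E$ and $w$ arbitrary. The result is
\[
S_y\nabla_uv=\scal{u,v}A_y\eta-S_{A_y^*u}v .
\]
Pairing with $v$, for $v\perp u$, gives the first claim. The second follows from the same equation and the hypothesis on $S_\xi$.
\end{proof}

By Lemma \ref{iso}, the polynomial $\det S_y$ on $H$ does not depend on the point of $L$.

\begin{prop}\label{mult3}
If $H$ has no singular hyperplane, then every linear factor of $\det S_y$ has multiplicity at most $3$.
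\end{prop}

\begin{proof}
Suppose that $\scal{\eta,y}^4$ divides $\det S_y$. We normalize $\scal{\eta,p}=1$, so that $\eta$ is real, and put $W=\eta^\perp$. For $y\in W$ the rank of $S_y$ is at most $k-4\le2$. Choose a regular $y_0\in W$ for which this rank is maximal, and put $E=\ker S_{y_0}$. The map $A_{y_0}^*$ is injective on $E$, and by Lemma \ref{iso} its image is a fixed subspace of $H$. So $E$ is a trivial bundle of rank at least 4. We will show that $E$ is contained in an umbilic distribution. This yields four pointwise independent vector fields on $S^4$, $S^5$ or $S^6$. That is impossible, because even-dimensional spheres have nonzero Euler characteristic and $S^5$ is not parallelizable.

At a point of $L$, the forms $\scal{S_yu,u}$ with $y\in W$ form a linear system of reducible quadrics. By Bertini's theorem, either they are all polynomials in two fixed linear forms, or they have a common linear factor. So exactly one of the following holds.
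\begin{itemize}
\item[(a)] $S_yE=0$ for all $y\in W$.
\item[(b)] All these forms vanish on a hyperplane $F=e^\perp$, where $|e|=1$, and the map $b:W\to F$, $b_y=\pr_FS_ye$, has rank at least 2.
\end{itemize}
In (b), $-|b_y|^2$ is the second elementary symmetric function of the eigenvalues of $S_y$, which is constant on $L$. Hence both conditions are closed, and one of them holds on all of $L$. In case (a), Lemma \ref{umb} shows that $A_{y_0}^*E\subset W$, and then that $E$ is umbilic.

In case (b), $F$ is a smooth distribution containing $E$, and $\scal{S_\xi u,v}=\scal{\eta,\xi}\scal{u,v}$ on $F$ for all $\xi\in H$. It remains to show that $\beta(u,v)=\scal{\nabla_uv,e}$ is a multiple of the metric on $F$. Take $y\in W$ with $b=b_y$ of unit length. By \eqref{E3}, the expression
\[
\beta(u,v)\scal{b,w}+\beta(u,w)\scal{b,v}+\scal{\eta,A_y^*u}\scal{v,w}
\]
is symmetric in $u,v,w\in F$. For $u,v\perp b$ this gives, in turn,
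\[
\scal{\eta,A_y^*u}=0,\qquad \beta(u,v)=\scal{\eta,A_y^*b}\scal{u,v},\qquad\beta(b,u)=2\beta(u,b).
\]
The hyperplanes $b_y^\perp$ cover $F$, and any two of them meet nontrivially. So the symmetric part of $\beta$ is a multiple of the metric. Then $\beta(b,u)=-\beta(u,b)$ for $u\perp b$, and both terms vanish. Hence $F$ is umbilic.
\end{proof}

\section{Isospectral pencils}\label{pencils}

We use two facts about a reduced plane curve germ $f\in\CC[[s,t]]$, where $\mathfrak m$ denotes the maximal ideal. First, the germ is smooth or simple (of type ADE) provided that
\begin{equation}\label{simple}
f\notin\mathfrak m^4,\quad\text{and}\quad f\notin(\ell,\mathfrak m^2)^3\ \text{ for every linear form }\ell\neq0;
\end{equation}
see \cite[II.8]{BPV} or \cite[Chapter 8]{Yo}. Second, the local ring of such a germ has only finitely many indecomposable finitely generated torsion-free modules, up to isomorphism \cite{GK}. Note that \eqref{simple} depends only on $f$ modulo $\mathfrak m^6$.

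\begin{lem}\label{bezout}
Let $F$ be a real ternary form of degree $r\le5$ that is not divisible by the cube of a real linear form. Then $F$ satisfies \eqref{simple} at every non-real point of $\CC P^2$.
\end{lem}

\begin{proof}
If \eqref{simple} fails at a non-real point $z$, then it fails in the conjugate way at $\bar z$. Choose coordinates with $z=[1:0:0]$ and $\bar z=[0:1:0]$, so that the line $z_3=0$ is real. Let $z_1^iz_2^jz_3^l$ be any monomial of $F$.

If $F\in\mathfrak m^4$, then $j+l\ge4$ and $i+l\ge4$, so $l\ge8-r\ge3$. If $F\in(z_3,\mathfrak m^2)^3$, then $j+2l\ge6$ and $i+2l\ge6$, so $3l\ge12-r$ and again $l\ge3$. In both cases $z_3^3$ divides $F$. In the remaining case we can take $\ell=z_2$ at $z$ and $\ell=z_1$ at $\bar z$. Then $2j+l\ge6$ and $2i+l\ge6$, so $r\ge6$.
\end{proof}

\begin{prop}\label{pencil}
Let $E$ be a Euclidean vector bundle of rank $r\le5$ over a simply connected manifold $L$ with base point $p$. Let $N(\e)=N^0+\e N^1$ be a pencil of symmetric endomorphisms of $E$, and let $b(\e):L\times\RR^l\to E$ be a bundle map that is polynomial in $\e$. Assume the following.
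\begin{itemize}
\item[(a)] For each real $\e$ and each $q\in L$, some isometry $E_p\to E_q$ intertwines both $N(\e)$ and $b(\e)$.
\item[(b)] Each eigenspace of $N(0)$ meets $\ker b(0)^*$ in dimension at most $1$.
\item[(c)] The form $\det(t-sN^0-\e N^1)$ is not divisible by the cube of a real linear form.
\end{itemize}
Then the isometries in \textup{(a)} can be chosen independent of $\e$, continuous in $q$, and equal to the identity at $p$.
\end{prop}

\begin{proof}
By (b) and first order perturbation theory, $N(0)+b(0)Zb(0)^*$ has simple spectrum for a suitable small symmetric matrix $Z$. Put $B(\e)=b(\e)Zb(\e)^*$, and extend everything complex bilinearly. By (a), the characteristic polynomial of $N(\e)+\zeta B(\e)$ is independent of $q$. Its discriminant $\Delta(\e,\zeta)$ satisfies $\Delta(0,1)\ne0$. Let $\Omega=\{\e\in\CC:\Delta(\e,1)\ne0\}$.

The complex isometries $E_p\otimes\CC\to E_q\otimes\CC$ that intertwine $N(\e)+B(\e)$ form a finite covering of $L\times\Omega$. As $L$ is simply connected, the identity section over $\{p\}\times\Omega$ extends to a section $h_q(\e)$. It is algebraic and single valued in $\e$, hence rational. For real $\e\in\Omega$, the isometries in (a) form a subcovering over $L$ that contains the identity, so $h_q(\e)$ is one of them. Therefore $h_q(\e)$ intertwines $N(\e)$ and $b(\e)$ for all $\e\in\Omega$. Being bounded on the real line, it has no poles on $\RR\cup\{\infty\}$.

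Let $\e_0$ be one of the finitely many non-real points outside $\Omega$. Let $\mathcal O=\CC[[\e-\e_0]]$, with fraction field $\mathbb K$, and consider the self-dual lattices
\[
\Lambda_q=h_q^{-1}(E_q\otimes\mathcal O)\subset E_p\otimes\mathbb K .
\]
We claim that only finitely many of them are distinct (compare \cite{Pi}). Choose $j\ge6$ with $\Delta(\e,(\e-\e_0)^j)\not\equiv0$, and put $\tilde N=N+(\e-\e_0)^jB$ at $p$. The ring
\[
\mathcal R=\mathcal O[\tilde N]\cong\mathcal O[t]/\det(t-\tilde N)
\]
is a product of local rings of reduced plane curve germs. Modulo $\mathfrak m^6$, these agree with germs of $\det(t-N(\e))$ at non-real points. By (c) and Lemma \ref{bezout} they are smooth or simple. The $\Lambda_q$ are torsion-free $\mathcal R$-modules of rank $r$ over $\mathcal O$, so they fall into finitely many isomorphism classes.

Let $\Lambda,\Lambda'$ be two of them that are isomorphic. Since $\tilde N$ has simple spectrum, $\Lambda'=u\Lambda$ for a unit $u$ of $\mathcal R\otimes\mathbb K$. As $u$ is symmetric, self-duality gives $u\Lambda=u^{-1}\Lambda$. So $u^2$ is a unit of $\operatorname{End}_{\mathcal R}(\Lambda)$, which is a finite $\mathcal O$-subalgebra of $\mathcal R\otimes\mathbb K$. By Hensel's lemma $u^2$ has a square root $v$ in this algebra. Then $\Lambda'=(u/v)\Lambda$ and $(u/v)^2=1$, which leaves at most $2^r$ possibilities for $\Lambda'$. This proves the claim.

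If $\Lambda_q=\Lambda_{q'}$ at every $\e_0$, then $h_qh_{q'}^{-1}$ has no poles and is constant in $\e$. So for each $\e\in\Omega$ the continuous map $q\mapsto h_q(\e)^{-1}h_q(0)$ takes finitely many values. It is therefore identically $\Id$, and $h_q(0)$ is the required family.
\end{proof}

\section{SRF of dimension at most 6: subcases}\label{cases}

Let $c\ge1$ be the maximum of $\dim C_x$ over all horizontal vectors at all regular points. Call a regular leaf \emph{good} if it has the following properties.
\begin{itemize}
\item[(G1)] $H$ has no singular hyperplane.
\item[(G2)] For generic $x\in H$ we have $\dim C_x=c$, and the restrictions of $S_x$ to $C_x$ and to $U_x$ have no common eigenvalue.
\end{itemize}

\begin{lem}
The good leaves cover an open dense set.
\end{lem}

\begin{proof}
For (G1) this is Proposition \ref{nohyp}. By analyticity, $\dim C_x=c$ on an open dense set of pairs $(p,x)$, and on this set the eigenvalue condition is open. It says that $\ker S_y=\ker M_y$ for each singular $y\ne0$ in $\spn(p,x)$. Up to scale there are finitely many such $y$. Move $p$ in this plane to a nearby point $p'=\alpha p+\beta y$. Identify $\Ver_p$ with $\Ver_{p'}$ by $M_{p'}$. Then $M_y$ is unchanged, while the form $\scal{S_yu,v}$ becomes
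\[
\scal{M_yu,M_{p'}v}=\alpha\scal{S_yu,v}+\beta\scal{M_yu,M_yv}.
\]
Its kernel is $\ker M_y$ for all but finitely many ratios $\alpha:\beta$. So the condition is also dense. Finally, for fixed $p$ the condition holds for generic $x$ as soon as it holds for one $x$ with $\dim C_x=c$.
\end{proof}

Fix a good leaf $L$ through a point $p$ of this open set. Let $f_j=0$ be the irreducible components of codimension one of the cone $\{y\in H\otimes\CC:\ker M_y\ne0\}$, normalized by $f_j(p)=1$. Let $d_j$ be the degree of $f_j$, and let $m_j$ be the generic dimension of $\ker M_y$ on $f_j=0$. For generic $x$, the line $x+\CC p$ meets the cone only in generic points of these components, and does so transversally. Hence
\begin{equation}\label{faces}
\det\big((S_x-\mu)|_{U_x}\big)=\prod_jf_j(x-\mu p)^{m_j},\qquad\sum_jd_jm_j=k-c\le5 .
\end{equation}
The $f_j$ are real, because the roots are, and $d_j\ge2$ by (G1). Only two cases remain.
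\begin{itemize}
\item[I.] All $m_j$ equal 1. That is, $S_x|_{U_x}$ has simple spectrum for generic $x$. This includes the case $U_x=0$.
\item[II.] There is a single component $f=0$, with $d=m=2$. Then $\dim U_x=4$ and $c\le2$.
\end{itemize}

We record one more consequence of Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, applied to the projection from $p$:
\begin{itemize}
\item[(B)] An irreducible form on $H\otimes\CC$ that does not vanish at $p$ remains irreducible on $\spn(p,x,x')$ for generic $x,x'$.
\end{itemize}

\section{SRF of dimension at most 6: case I}\label{caseI}

Suppose that $L$ is in case I. Then so are all leaves near $p$. Let $\mathfrak p$ be the space of linear maps $\Gamma:T_pL\to\so(T_pL)$ that satisfy \eqref{Cod} and $\Gamma_uC_x=0$ for all $u$ and $x$. There are four steps.
\begin{enumerate}
\item Every good leaf in case I is rigid.
\item The difference tensors near the identity belong to $\mathfrak p$.
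\item $\dim\mathfrak p\le1$.
\item The hypothesis of Lemma \ref{crit} holds.
\end{enumerate}

\subsection*{Proof of (1).}
Let $x,x'\in H$ be generic. An isometry that commutes with $S_x$ and fixes $\im A_x$ is the identity on $C_x$, and is diagonal with entries $\pm1$ on $U_x$. So Lemma \ref{iso}, applied to $x$, gives a unique continuous family $h_q$ with $h_p=\Id$. It suffices to show that $h_q$ also intertwines $S_{x'}$ and $A_{x'}$, since generic $x'$ span $H$.

Put $x_\e=x+\e x'$. The field $a=A_xx'=A_{x_\e}x'$ has constant nonzero length and does not depend on $\e$. The bundle $E=a^\perp\subset TL$ has rank $k-1\le5$. With $\pr$ the projection onto $E$, define
\[
N_y=\pr S_y|_E,\qquad N(\e)=N_{x_\e},\qquad b(\e)(\xi,s)=\pr(A_{x_\e}\xi+sS_{x_\e}a),
\]
where $(\xi,s)\in H\oplus\RR$. We check the hypotheses of Proposition \ref{pencil}. Hypothesis (a) is Lemma \ref{iso} for $x_\e$. A $\mu$-eigenvector of $N(0)$ in $\ker b(0)^*$ lies in $\ker M_{x-\mu p}$, which gives (b).

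Suppose that (c) fails. Then $\dim\ker N_y\ge3$ for all $y$ in a plane of $\spn(p,x,x')$. On this plane $\det S_y=0$. By (B), the plane is cut out by a linear factor $\scal{\eta,\cdot}$ of $\det S$, with $\scal{\eta,p}=1$. The vector $y=x-\scal{\eta,x}p$ is generic in $\eta^\perp$. It is regular by (G1), and $1\le\dim\ker S_y\le3$ by Proposition \ref{mult3}. Since $A_y^*$ is injective on $\ker S_y$ and $x'$ is generic, $a=A_yx'$ is not orthogonal to $\ker S_y$. So $a\notin\im S_y$, and $\ker N_y=\ker S_y\cap a^\perp$ has dimension at most 2. This is a contradiction.

Extend the isometries given by Proposition \ref{pencil} by $a(p)\mapsto a(q)$. The functions $\scal{A_{x_\e}\xi,a}$ and $\scal{S_{x_\e}a,a}$ are constant on $L$, so the extensions intertwine $S_{x_\e}$ and $A_{x_\e}$ for all $\e$. By uniqueness they are the $h_q$.

\subsection*{Proof of (2).}
Near $p$ choose a basic field $X$ and a basic symmetric endomorphism $Z$ of $\Hor$ such that $S_X+A_XZA_X^*$ has simple spectrum. Let $e_i$ be a smooth orthonormal eigenframe. Call a tensor basic if its components in this frame and in a basic horizontal frame are basic functions. By (1), $S$ and $A$ are basic.

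Let $\gamma_y$ be the connection matrix of the frame $e_i$ in the horizontal direction $y$. By \eqref{E1} and \eqref{E2}, the tensors $(\nabla_yS)_y$ and $(\nabla_yA)_y$ are basic. So the difference between the values of $\gamma_y$ at two nearby points of a leaf commutes with $S_y$ and kills $\im A_y$. This difference vanishes for generic $y$, hence for all $y$. It follows that differentiation along basic horizontal fields preserves basic tensors. By \eqref{E1}, the vertical derivative of $A$ is then basic too.

Let $\mathcal N$ be the set of basic vertical fields $T$ whose vertical derivative $u\mapsto\nabla_uT$ is basic. We have shown that $A_XY\in\mathcal N$ for all basic horizontal $X,Y$. Moreover $\nabla_X\mathcal N\subset\mathcal N$, because
\[
\nabla_{e_i}\nabla_XT=\nabla_X\nabla_{e_i}T+R^\nabla(e_i,X)T+\nabla_{[e_i,X]}T
\]
and $[e_i,X]=S_Xe_i-\nabla_Xe_i$ is vertical and basic. If $\nabla_XX=0$, then \eqref{E1} and \eqref{E2} give by induction
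\[
\nabla_X^j(A_XY)\equiv(-1)^j(j+1)!\,S_X^jA_XY\quad\text{modulo }\sum_{i<j}S_X^i(\im A_X).
\]
So the span of the values of $\mathcal N$ at $p$ contains every $C_x$. The adapted isometries near the identity are the maps $e_i(p)\mapsto e_i(q)$, and their difference tensors satisfy $\Gamma_uT(p)=0$ for $T\in\mathcal N$. This proves (2).

\subsection*{Proof of (3).}
One configuration requires a geometric argument, which we give first.

\begin{lem}\label{c1}
Suppose that $c=1$. Then $C_x=\im A$ for generic $x$. If moreover $k=6$ and $U=(\im A)^\perp$, then $\dim H=3$, and $S_z|_U$ has exactly two eigenvalues for some $z\in H$.
\end{lem}

\begin{proof}
For generic $x,x'$, the vector $A_xx'$ spans both $C_x$ and $C_{x'}$. This gives the first claim. Near $p$ we can therefore write
\[
A_xy=\scal{Jx,y}a,\qquad S_ya=\scal{\lambda,y}a,
\]
where $|a|=1$, and $J$ and $\lambda$ are basic by Lemma \ref{iso}. Put $\omega(x,y)=\scal{Jx,y}$. The skew-symmetric part of \eqref{E1} gives $[S_x,S_y]|_U=\omega(x,y)\Psi$ for a skew endomorphism $\Psi$ of $U$. By (G1) the shape operators have no common eigenvector in $U$, so $\Psi\ne0$. If $\omega$ had rank at least 4, then on $U$ we could write $\Psi=[S_1,S_2]=[S_3,S_4]$, with $S_3$ commuting with $S_1$ and $S_2$. This would give $\tr\Psi^2=0$. So $\omega$ has rank 2.

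Since $\nabla_aX=JX$ for basic $X$, we have $\nabla_a\omega=0$. Equations \eqref{E1} and \eqref{E2} now yield
\begin{equation}\label{sys}
\begin{aligned}
\scal{\nabla_y\lambda,x}&=\scal{Jx,Jy}-\scal{\lambda,x}\scal{\lambda,y},\\
(\nabla_y\omega)(x,z)&=\scal{\lambda,x}\omega(z,y)+\scal{\lambda,z}\omega(y,x)-\scal{\lambda,y}\omega(x,z).
\end{aligned}
\end{equation}
So $\ker J\cap\lambda^\perp$ is a parallel distribution on the local quotient. The curvature vanishes on it, so it is zero by $(\dagger)$. As $Jp=0$ and $\scal{\lambda,p}=1$, it has codimension 3. Thus $\dim H=3$.

We now work on the unit sphere, and claim that $\lambda\ne p$. Otherwise, along an integral curve $q_t$ of $a$ we would have $y(q_t)=(e^{tJ}y)(p)$ for all $y\in p^\perp\subset H$. Each circle about the origin in the plane $p^\perp$ would then lie in one leaf. The form $\det S_y|_U$ has odd degree, so each of these circles contains a singular point. Hence $p^\perp$ would be a singular hyperplane.

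Let $z=\lambda-p$, and let $\gamma$ be the unit speed great circle that leaves $p$ in the direction $z$. The local quotients of the sphere are surfaces of curvature $K=1+3\rho^2$, where $\rho$ is the operator norm of $J$. By \eqref{sys}, $d\rho(y)=-2\rho\scal{\lambda,y}$ for $y$ tangent to the sphere. Let $\ell$ and $\ell_\perp$ be the components of $\lambda-\gamma$ along $\gamma'$ and orthogonal to it. For small $t$,
\[
\rho'=-2\ell\rho,\qquad\ell'=\rho^2-\ell^2-1,\qquad\ell_\perp'=-\ell\,\ell_\perp ;
\]
compare case V in \cite{R1}. Since $\ell_\perp(0)=0$, the gradient $\nabla K$ is tangent to $\gamma$. The function $\delta=1/\rho$ satisfies $\delta'''=-4\delta'$ and $\delta'(0)\ne0$, so
\[
K(\gamma(t))=1+3\big(\alpha+\beta\cos2(t-t_0)\big)^{-2},\qquad\beta\ne0 .
\]
By the rationality in Lemma \ref{analytic}, this formula and the tangency of $\nabla K$ hold at all regular points of $\gamma$.

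The foliation has codimension 2 in the sphere. By \cite[Proposition 3.1, Theorem 1.4 and its proof]{LT}, its local quotient at a singular point is a smooth Riemannian surface modulo a nontrivial finite reflection group. The group fixes the given point and acts freely over the regular part. At a singular point of $\gamma$, the vector $\nabla K$ is fixed by this group and is tangent to a lift of $\gamma$. The direction of that lift is not fixed, so $\nabla K=0$. Hence $\gamma$ contains at most two antipodal pairs of singular points, and $S_z|_U$ has at most two eigenvalues. It is not a scalar, since otherwise all shape operators would commute on $U$.
\end{proof}

Now let $\Gamma\in\mathfrak p$ and let $x$ be generic. The symmetric form $\sigma_x$ vanishes if one argument lies in $C_x$. For $u\in C_x$ the map $\Gamma_u\in\so(U_x)$ therefore commutes with $S_x$, and so it is zero. Take an orthonormal eigenbasis $u_i$ of $U_x$, with the distinct eigenvalues $\lambda_i$. The components of $\sigma_x$ are $(\lambda_j-\lambda_l)\Gamma_{ijl}$. Their symmetry means that
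\begin{equation}\label{phi}
\Gamma_{ijl}=(\lambda_i-\lambda_j)(\lambda_i-\lambda_l)\varphi_{ijl}
\end{equation}
for a unique 3-form $\varphi=\varphi_x\in\Lambda^3U_x$. The map $\Gamma\mapsto\varphi_x$ is linear and injective. The tensor $\tau(u,v,w)=\Gamma(u,v,w)-\Gamma(v,u,w)$ does not involve $x$, and
\begin{equation}\label{tau}
\tau_{ijl}=(\lambda_i-\lambda_j)^2\varphi_{ijl}.
\end{equation}
Hence $\ker\varphi_x=\{w:\tau(\cdot,\cdot,w)=0\}$ is independent of $x$. If $\Gamma_uw=0$ for all $u$, then $\Gamma(u,v,S_yw)=-\sigma_y(u,v,w)$ is symmetric in $u,v$. Thus
\begin{equation}\label{kerphi}
\Gamma_uw=0\text{ for all }u\quad\Longrightarrow\quad w,\,S_yw\in\ker\varphi_x\text{ for all }y .
\end{equation}
In particular $\varphi_x\in\Lambda^3U$, where $U=\bigcap_{y\in H}U_y$. If $\dim U\le3$ we are done.

Otherwise $c\le2$, and $U=U_x$ for generic $x$. This follows by counting dimensions if $c=2$, and from Lemma \ref{c1} if $c=1$. So $U$ is invariant under all shape operators. By \eqref{faces} and (B), the operators $S_x$ and $S_{x'}$ have no common eigenvector in $U$ for generic $x,x'$. We also note:
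\begin{itemize}
\item[(T)] If $S_z|_U$ has two eigenvalues, then every $\Gamma_u$ preserves its eigenspaces.
\end{itemize}
Indeed $\sigma_z$ is supported on $U$, and it vanishes whenever two arguments lie in one eigenspace. So $\sigma_z=0$.

\emph{Suppose that $\dim U=4$.} We show that $\Gamma=0$. If not, the kernel of $\varphi_x$ in $U$ is a fixed line $\RR w$. Let $U_0=U\cap w^\perp$, and write $\varphi_x=\mathrm{vol}_{U_0}/Q(x)$. By \eqref{tau}, the map $\beta\mapsto[S_x,[S_x,\beta]]$ on $\so(U_0)$ is $Q(x)$ times a fixed nonzero linear map. So $Q$ is a quadratic form, and this identity extends to $H\otimes\CC$. Let $z\ne0$ be a zero of $Q$ in the complex span of generic $x,x'$, and put $S=S_z$.

If $z$ can be taken real, then $S$ commutes with $\so(U_0)$. So $S$ is a scalar on $U_0$ and preserves $\RR w$. It is not a scalar on $U$, because $S_x$ and $S_{x'}$ have no common eigenvector. By (T) we get $\Gamma_uw=0$ for all $u$. Then \eqref{kerphi} makes $w$ a common eigenvector, a contradiction.

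So $z$ and $\bar z$ are independent. For $u,v\in U_0^\CC=U_0\otimes\CC$ we have
\begin{equation}\label{wedge}
S^2u\wedge v-2\,Su\wedge Sv+u\wedge S^2v=0 .
\end{equation}
We claim that $S$ is a scalar on some plane $U'\subset U_0^\CC$. Suppose first that $S$ preserves $U_0^\CC$. If the claim fails, then $S|_{U_0^\CC}$ has a cyclic vector $u$. Taking $v=Su$ and wedging \eqref{wedge} with $u$ gives $u\wedge Su\wedge S^2u=0$, which is absurd. Suppose next that $S$ does not preserve $U_0^\CC$. Then $U'=\{v\in U_0^\CC:Sv\in U_0^\CC\}$ is a plane. By \eqref{wedge} we have $u\wedge v\wedge Su\wedge Sv=0$. For $v\in U'$ this gives $Sv\in\spn(u,v)$ for every $u\in U_0^\CC\setminus U'$, so $Sv\in\CC v$. This proves the claim. Now $U'\cap\overline{U'}\ne0$ contains a common eigenvector of $S_z$ and $S_{\bar z}$, again a contradiction.

\emph{Suppose that $\dim U=5$.} Then $c=1$ and $k=6$. Take $z$ as in Lemma \ref{c1}, and let $U_1,U_2$ be the eigenspaces of $S_z|_U$, with $\dim U_1\le2$. As $H=\spn(p,x,z)$, the operators $S_x$ and $S_z$ have no common eigenvector in $U$. So each $u_i$ has a nonzero component in $U_1$. By \eqref{phi} we have $\Gamma_{u_i}u_i=0$, so by (T) the skew map $\Gamma_{u_i}|_{U_1}$ has a kernel, and hence vanishes. Thus $\Gamma_uU_1=0$ for all $u$. By \eqref{kerphi}, $\varphi_x$ is supported on the orthogonal complement of $U_1+S_xU_1$ in $U$. This complement is independent of $\Gamma$ and has dimension at most 3. So $\dim\mathfrak p\le1$.

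\subsection*{Proof of (4).}
In this step all derivatives are taken along $L$. Let $\eta$ be the mean curvature field, defined by $\scal{\eta,y}=\tr S_y$. Simons' identity \cite{Si}, which follows from \eqref{E3} by commuting derivatives, states that $\Delta S$ is the sum of $\nabla^2\eta$ and a cubic expression in $S$. Since $\eta$ is basic, $\nabla_u\eta=A_\eta^*u$. We saw in (2) that $\nabla A$ is basic, so $\nabla^2\eta$ is basic too. As $|S|^2$ is constant on $L$, the function $|\nabla S|^2=-\scal{\Delta S,S}$ is constant near $p$.

In the frame of (2) we have $(\nabla_uS)_y(q)=(\nabla_uS)_y(p)+[\Gamma_u,S_y]$, where $\Gamma\in\mathfrak p$ is the difference tensor at $q$. By (3), $\nabla S$ moves continuously in an affine line, and its norm is constant. It is therefore constant, so $[\Gamma_u,S_y]=0$. By (2) we also have $\Gamma_u(\im A)=0$. Lemma \ref{crit} shows that $\fol$ is homogeneous. \qed

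\section{SRF of dimension at most 6: case II}\label{caseII}

Suppose that $L$ is in case II. For generic $x$ we have $U_x=E_+\oplus E_-$, where $E_\pm$ has rank 2 and eigenvalue $\mu_\pm$. By (G2), $E_\pm$ is a full eigenspace of $S_x$. There are three steps.
\begin{enumerate}
\item The splitting $TL=C_x\oplus U_x$ is the same for all generic $x$.
\item $L$ is rigid.
\item Every difference tensor takes values in $\mathfrak h$.
\end{enumerate}

\subsection*{Proof of (1).}
The eigenvalue $\mu_\pm$ stays double when $x$ varies, so the compression of each $S_\xi$ to $E_\pm$ is a scalar. Also $A_x^*E_\pm=0$. By Lemma \ref{umb}, applied to $x-\mu_\pm p$, the leaves of $E_\pm$ are 2-spheres. So every section of $E_\pm$ has a zero.

If $c=1$, the claim is in Lemma \ref{c1}. Let $c=2$, and suppose that at some point $C_x\ne C_{x'}$ for generic $x,x'$. Put $P=\spn(x,x')$ and $a=A_xx'\ne0$, and let $\pr$ be the projection onto $a^\perp$. Then $a\in\im A_y$ for all $y\in P\setminus0$. For $y\in P$ define either $b_y=\pr S_ya$, or $b_y=\pr A_y\xi$ with a fixed $\xi\in H$. Since $c=2$, one of these choices has $b_x\ne0$. The field $b_y$ lies in $C_y$ and is linear in $y$. By Lemma \ref{iso}, $|b_y|^2$ and $\scal{S_yb_y,b_y}$ are constant on $L$.

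If $b_x$ and $b_{x'}$ were dependent, then $C_y=C_x$ for a dense set of $y\in P$, and hence $C_{x'}\subset C_x$. So they are independent. Adding a multiple of $x$ to $x'$, we may assume that they are orthogonal on all of $L$.

For $y\in P\setminus0$ we have $C_y=\spn(a,b_y)$, so $\pr S_yb_y=\mu(y)b_y$, where $\mu(y)$ is constant on $L$. Write $y=sx+tx'$. Then $s\mu$ and $t\mu$ are quadratic forms in $(s,t)$, so $\mu$ is linear. The trilinear form $\scal{(S_y-\mu(y))b_z,b_w}$ on $P$ is skew in $y,z$ and symmetric in $z,w$, so it vanishes. Thus $v=b_{x'}$ is a section of $U_x$ for which $|v|^2$ and $\scal{S_xv,v}=\mu(x)|v|^2$ are constant. Its components in $E_+$ and $E_-$ then have constant length, and one of them is nowhere zero. This is a contradiction.

We write $C$ and $U$ for the two summands. They are invariant under all shape operators, and $\im A\subset C$.

\subsection*{Proof of (2).}
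For generic $x$, Lemma \ref{iso} determines a unique isometry $h_q(x):C(p)\to C(q)$, which is continuous in $q$. The map $h_q(x)^{-1}h_q(x')$ lies in $SO(C(p))$ and fixes $A_xx'\ne0$. As $c\le2$, it is the identity. So one isometry works on $C$ for all $x$.

Let $S_y^\circ$ be the trace-free part of $S_y|_U$. By \eqref{faces} we have $(S_y^\circ)^2=Q(y)\Id$, where
\[
f(y)=\big(\tfrac14\tr S_y|_U\big)^2-Q(y).
\]
The trace and the quadratic form $Q$ are constant on $L$, and $Q$ has rank at least 2 because $f$ is irreducible. So the $S_y^\circ$ make the spaces $U(q)$ into a continuous family of orthogonal modules over one Clifford algebra. These modules are mutually isometric, since orthogonal representations of a finite group are locally rigid. This proves (2).

\subsection*{Proof of (3).}
Let $\Gamma$ be a difference tensor and let $x$ be generic. For eigenvectors of $S_x$ we have $\sigma_x(u,v,w)=(\lambda_v-\lambda_w)\Gamma(u,v,w)$. So \eqref{Cod} gives
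\begin{equation}\label{same}
\Gamma(u,v,w)=0\quad\text{if }\lambda_u=\lambda_v\ne\lambda_w .
\end{equation}
We first show that $\Gamma_uC=0$ for all $u$.

For $t\in C$ define $G_t\in\operatorname{End}(U)$ by $\scal{G_tu,v}=\Gamma(u,t,v)$. By \eqref{same} and (G2), $G_t$ maps $E_\pm$ to $E_\mp$. So it anticommutes with $S_x^\circ$, and hence with every $S_y^\circ$. By \eqref{Cod},
\begin{equation}\label{Gsym}
G_{S_yt}-S_yG_t\ \text{ is symmetric for all }y .
\end{equation}
The space $C'=\{t\in C:G_t\text{ is symmetric}\}$ contains $\im A$ by \eqref{Ric}, so it has codimension at most 1 in $C$. Let $t\in C'$. Since $Q$ has rank at least 2, there is a $y$ with $S_yt\in C'$ and $Q(y)\ne0$. The map $S_y^\circ G_t$ is skew by anticommutation and symmetric by \eqref{Gsym}. So $G_t=0$. Now \eqref{Gsym} shows that $C'$ is invariant under all $S_y$, and so $C'=C$. Thus $\Gamma(U,C,U)=0$. If $c=1$, this and \eqref{same} give $\Gamma_uC=0$.

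Let $c=2$. Take an orthonormal eigenbasis $e_1,e_2$ of $S_x|_C$, with eigenvalues $\lambda_1,\lambda_2$, numbered so that $\scal{a,e_2}\ne0$ for some $a\in\im A$. Let $u\in E_\pm$. By \eqref{same} we have $\Gamma(e_i,e_i,u)=0$, and by \eqref{Cod}
\[
(\lambda_2-\mu_\pm)\Gamma(e_1,e_2,u)=(\lambda_1-\mu_\pm)\Gamma(e_2,e_1,u)=(\lambda_2-\lambda_1)\Gamma(u,e_2,e_1).
\]
By \eqref{Ric} we have $\Gamma(u,a,e_1)=\Gamma(e_1,a,u)$, that is, $\Gamma(u,e_2,e_1)=\Gamma(e_1,e_2,u)$. Since $\lambda_1\ne\mu_\pm$, all three components vanish.

It remains to consider $\Gamma(C,C,C)$. If $\lambda_1\ne\lambda_2$, it vanishes by \eqref{same}. If $\lambda_1=\lambda_2$, then $C=\im A_x$. By \eqref{Ric} the restriction of $\Gamma$ to $C$ is then symmetric in the first and last arguments. It is skew in the last two, so it vanishes.

Hence $\Gamma_uC=0$ for all $u$. The form $\sigma_x$ is therefore supported on $U$, where $S_x$ has only two eigenvalues, so $\sigma_x=0$. This holds for generic $x$, hence for all $x$, and so $\Gamma_u\in\mathfrak h$. By Lemma \ref{crit}, $\fol$ is homogeneous. This completes the proof of the Main Theorem. \qed

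\end{document}
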